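\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,geometry,mathpazo}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\emph{#1.} }{\ \hfill $\square$ \vspace{5pt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}

\title{Approximability of minimum-cost stable matchings in roommate markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a roommate market with arbitrary nonnegative costs, we study how well a cheapest stable matching can be approximated. We prove that this problem has the same approximability as Min 2CNF Deletion. Hence it has an $O(\sqrt{\log k})$-approximation when $k$ pairs carry a cost and, under the Unique Games Conjecture, no constant-factor approximation, even with lists of length three. Then, we attach to the costs a number $\rho$, their spread, and prove that $\rho$ is the exact approximation threshold under the same conjecture. Both algorithms work in every non-bipartite many-to-many market whose choice functions are substitutable and satisfy the law of aggregate demand.
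\end{abstract}

\section{Introduction}

The roommate problem is as old as the marriage problem, since both appear in \citet{GS62}. A single group of agents has to be split into pairs, and a matching is \textit{stable} when no two agents would leave their partners for each other. A roommate market may have no stable matching, but \citet{Irving85} shows how to find one in polynomial time whenever it exists. There may also be exponentially many, and then a designer has to choose among them. The usual way to express this choice is to give each pair a cost and ask for a stable matching of minimum total cost.

In two-sided markets this problem is solvable in polynomial time \citep{ILG87}. In roommate markets it is NP-hard \citep{Feder92}, and the known approximation algorithms need the costs to be aligned with the preferences. The ratio $2$ is attainable when each agent's cost increases along her list \citep{GP92,Feder94}. It is also attainable when the cost is \textit{U-shaped}, that is, when it first decreases and then increases \citep{TS98}. Costs that come from the designer have no reason to be of this form. For instance, the designer may wish to avoid certain \textit{forbidden} pairs and to include certain \textit{forced} pairs, and one forbidden pair in the middle of a list already destroys the U-shape. \citet{CM16} study the problem of violating as few of these restrictions as possible. They obtain the ratio $2$ under additional assumptions and leave the approximability of the general case open. To our knowledge, no ratio independent of the costs better than the trivial ones was known for general costs, and nothing excluded the ratio $2$.

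Our main contribution answers this question. The minimum-cost stable matching problem has the same approximability as \textit{Min 2CNF Deletion}, the problem of violating as little weight as possible in a family of clauses with two literals. In one direction, we obtain an $O(\sqrt{\log k})$-approximation, where $k$ is the number of pairs that carry a cost. In the other, the ratio $2$ is impossible unless $\mathrm{P}=\mathrm{NP}$, and every constant ratio is impossible under the Unique Games Conjecture (UGC) of \citet{Khot02}. These lower bounds hold with forbidden pairs alone and with at most three entries in each list.

We also determine the price of departing from the U-shape. The \textit{spread} $\rho$ of the costs is the largest ratio between the cost of a partner and the average cost of a weakly better and a weakly worse partner. U-shaped costs have spread at most $2$. We give a $\rho$-approximation and prove that, under the UGC, no smaller ratio is attainable, for every $\rho>1$. The algorithm optimizes over lotteries between two systems of offers, rewrites the optimal lottery so that its two terms are ordered, and then finds a stable matching lying between them. In the special case in which all costs lie in an interval $[1,\kappa]$, we show that no efficient algorithm has a better guarantee than picking an arbitrary stable matching.

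Neither algorithm uses that agents have a single partner. We present both for markets in which agents sign several contracts according to substitutable choice functions that satisfy the \textit{law of aggregate demand}. A numerical example accompanies the successive steps.

\subsection*{Related literature}

\citet{Subramanian94} and \citet{Feder92} describe stable roommate matchings as fixed points of Boolean networks, and \citet{Feder95} proves that the fixed points of a nonexpansive map of the hypercube are the solutions of an efficiently computable 2CNF formula. For costs that increase along the lists, \citet{Feder92,Feder94} relates the problem to vertex cover. With \citet{KR08}, this shows that $2$ is optimal for such costs under the UGC. \citet{TS98} reach U-shaped costs through a linear relaxation. \citet{FIM07} decide in polynomial time whether all forbidden pairs can be avoided, which is the case of optimal cost zero.

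For two-sided markets with choice functions, \citet{Alkan02} and \citet{Fleiner03} obtain the lattice structure under the law of aggregate demand. \citet{FZ23} and \citet{Karzanov24} use it to optimize linear costs. For non-bipartite markets with choice functions, \citet{Fleiner10} decides whether a stable matching exists. \citet{Karzanov26} extends this to integer quantities by passing to a symmetric two-sided market, a device also used by \citet{DM10}. We are not aware of approximation results in that setting.

Several of our tools come from these works. The description in Section \ref{sec:rep} is in substance Feder's theorem applied to Fleiner's fixed-point operator, and we include a short direct proof. The rounding in Section \ref{sec:spread} follows the one that \citet{HMNT93} use for integer programs with two variables per inequality. Linking small markets by pairs that can block but are never matched goes back to \citet{Feder92}. The difference in our reductions is that each small market has a third, middle state, and this state carries the cost.

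Section \ref{sec:prel} sets out the model and the results that we quote. Section \ref{sec:rep} describes the stable matchings by clauses (Algorithm 1 and Theorem \ref{thm:rep}). Section \ref{sec:spread} introduces the spread and the rounding procedure (Algorithm 2 and Proposition \ref{prop:round}). Section \ref{sec:main} contains the equivalence with Min 2CNF Deletion (Theorem \ref{thm:equiv}), the exact threshold (Theorem \ref{thm:threshold}), and the case of costs in a bounded range (Corollary \ref{cor:range}). Section \ref{sec:concl} concludes. Appendix \ref{app:A} has the proofs for Sections \ref{sec:rep} and \ref{sec:spread}, and Appendix \ref{app:B} has those for Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prel}

A \textbf{market} consists of a finite set $V$ of \textit{agents}, a finite set $E$ of \textit{contracts}, and a choice function for each agent. Each contract has two distinct parties, and we write $e=uv$ when the parties of $e$ are $u$ and $v$. For $\mu\subseteq E$, let $\mu_v$ be the set of contracts in $\mu$ to which $v$ is a party. The choice function of $v$ selects a set $C_v(S)\subseteq S$ from each $S\subseteq E_v$, and $R_v(S)=S\setminus C_v(S)$ is the set that she rejects. Throughout the paper, for all $v$ and all $S\subseteq T\subseteq E_v$, we assume
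\begin{enumerate}[1.]
\item \textbf{substitutability}: $R_v(S)\subseteq R_v(T)$;
\item the \textbf{law of aggregate demand}: $|C_v(S)|\le |C_v(T)|$.
\end{enumerate}
Algorithms access the choice functions only by evaluating them.

\begin{definition}
A set $\mu\subseteq E$ is a \textbf{stable matching} if $C_v(\mu_v)=\mu_v$ for every agent $v$, and there is no $e=uv\notin\mu$ with $e\in C_u(\mu_u\cup\{e\})$ and $e\in C_v(\mu_v\cup\{e\})$.
\end{definition}

A \textbf{roommate market} is the special case in which two agents share at most one contract, called a \textit{pair}, and each agent has a strict list of her pairs and chooses the best available one.

Each contract has a rational cost $c(e)\ge0$, paid if it is signed, and a rational penalty $d(e)\ge0$, paid if it is not. Thus,
$$
\cost(\mu)=\sum_{e\in\mu}c(e)+\sum_{e\notin\mu}d(e).
$$
The problem of \citet{CM16} is the case in which $c$ is the indicator of the forbidden pairs and $d$ is the indicator of the forced pairs. We denote by $\OPT$ the least cost of a stable matching, and by $k$ the number of contracts with $c(e)+d(e)>0$. An \textbf{$\boldsymbol{\alpha}$-approximation} is a polynomial-time algorithm that returns a stable matching of cost at most $\alpha\cdot\OPT$, or correctly reports that there is no stable matching.

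In \textbf{Min 2CNF Deletion} we are given Boolean variables and a list of clauses, each with at most two literals and a nonnegative weight. Clauses may be repeated. We look for a truth assignment that minimizes the weight of the violated clauses. We use the following known results.

\medskip
\noindent\textbf{Proposition (2CNF)} \textit{For Min 2CNF Deletion with $n$ variables:}
\begin{enumerate}[(a)]
\item \textit{there is a randomized $O(\sqrt{\log n})$-approximation} \citep{ACMM05};
\item \textit{with unit weights, it is NP-hard to approximate within any constant smaller than $8\sqrt5-15\approx2.88$} \citep{CC07};
\item \textit{with unit weights, whether the optimum is at most $K$ can be decided in time $2.3146^K$ times a polynomial} \citep{LNRRS14}.
\end{enumerate}

\noindent\textbf{Proposition (BK) (\citealp{BK09})} \textit{Assume the UGC. For every $\varepsilon>0$, it is NP-hard to distinguish graphs on $n$ vertices that have two disjoint independent sets, each of size at least $(\frac12-\varepsilon)n$, from graphs on $n$ vertices that have no independent set of size $\varepsilon n$.}

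\begin{example}\label{ex}
Consider the roommate market with six agents whose lists, from best to worst, are
$$
\begin{array}{ll}
1:\ 4,\,5,\,2,\,6 \qquad & 4:\ 2,\,3,\,1\\
2:\ 5,\,6,\,1,\,4 & 5:\ 3,\,1,\,2\\
3:\ 6,\,4,\,5 & 6:\ 1,\,2,\,3.
\end{array}
$$
Its stable matchings are $\nu_0=\{14,25,36\}$ and $\nu_1=\{15,26,34\}$. The matching $\nu_2=\{16,24,35\}$ is blocked only by the pair $12$.
\end{example}

\section{Stable matchings: a description by clauses}\label{sec:rep}

In this section, we encode the stable matchings as the solutions of a 2CNF formula. What matters for costs is that the presence of a contract can be read from two of the variables.

An \textbf{offer} is a pair $(e,v)$ with $e\in E_v$; it means that $e$ is available to $v$. Let $D$ be the set of all offers. For $A\subseteq D$, write $A_v=\{e:(e,v)\in A\}$. A contract is available to one party when the other party does not reject it. This suggests the operator
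$$
\Phi(A)=\{(e,v)\in D:\ e\notin R_u(A_u),\text{ where } e=uv\}.
$$

\begin{definition}
A pair $(A,B)$ of subsets of $D$ is \textbf{consistent} if $A=\Phi(B)$ and $B=\Phi(A)$. A set $Z\subseteq D$ is a \textbf{stable system} if $(Z,Z)$ is consistent. In that case, $\mu(Z)$ is the set of contracts whose two offers belong to $Z$.
\end{definition}

\begin{proposition}\label{prop:systems}
A set $\mu\subseteq E$ is a stable matching if and only if $\mu=\mu(Z)$ for some stable system $Z$. Moreover, a stable system $Z$ contains at least one offer of every contract, and $\mu(Z)_v=C_v(Z_v)$ for every agent $v$.
\end{proposition}
\begin{proof}
The proof is in Appendix \ref{app:A}.
\end{proof}

Introduce a Boolean variable $z_{e,v}$ for each offer, and let $L$ be the set of the $4|E|$ literals. We identify a pair $(A,B)$ with the set
$$
X(A,B)=\{z_{e,v}:(e,v)\in A\}\cup\{\neg z_{e,v}:(e,v)\notin B\}.
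$$
This is a bijection between pairs and subsets of $L$. The set $X(Z,Z)$ consists of the true literals when the variables in $Z$ are set to true and the others to false. Define
$$
F\big(X(A,B)\big)=X\big(\Phi(B),\Phi(A)\big),
$$
so that the fixed points of $F$ are the consistent pairs.

\begin{proposition}\label{prop:lattice}
The fixed points of $F$ are closed under union and intersection. Equivalently, if $(A,B)$ and $(A',B')$ are consistent, then so are $(A\cup A',B\cap B')$ and $(A\cap A',B\cup B')$.
\end{proposition}
\begin{proof}
The proof is in Appendix \ref{app:A}.
\end{proof}

To describe all the fixed points, we look for the smallest one that contains a given literal.

\begin{center}
\begin{tabular}{l l}
\hline\hline
\multicolumn{2}{l}{\textbf{Algorithm 1:}}\vspace*{6pt}\\
\textbf{Step 1} & For each seed $s\subseteq L$ with $|s|\le1$, set $X:=s$.\\
& \hspace{15pt}\texttt{WHILE} $F(X)\not\subseteq X$, set $X:=X\cup F(X)$.\\
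& \hspace{15pt}Call the result $X_\emptyset$ if $s=\emptyset$, and $X_p$ if $s=\{p\}$.\\
\textbf{Step 2} & Set $L^*:=\{p\in L: F(X_p)=X_p\}$.\\
\textbf{Step 3} & Return the formula $\psi$ that consists of the clauses\\
& \hspace{15pt}$p$, for $p\in X_\emptyset$;\\
& \hspace{15pt}$\neg p$, for $p\in L\setminus L^*$;\\
& \hspace{15pt}$\neg p\vee q$, for $p\in L^*$ and $q\in X_p$.\medskip\\
\hline\hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm:rep}
Algorithm 1 runs in polynomial time. A set $X\subseteq L$ is a fixed point of $F$ if and only if
\begin{equation}\label{eq:closed}
X_\emptyset\subseteq X\subseteq L^*\qquad\text{and}\qquad X_p\subseteq X\ \text{ for each }p\in X.
\end{equation}
In particular, the stable systems are exactly the satisfying assignments of $\psi$.
\end{theorem}
\begin{proof}
The proof is in Appendix \ref{app:A}.
\end{proof}

\noindent\textbf{Example 1 (Continued)} \textit{A stable system for $\nu_0$ is}
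$$
Z_1=\{14,15,12,16\},\quad Z_2=\{25,26,24\},\quad Z_3=\{36,34,35\},
$$
$$
Z_4=\{14\},\quad Z_5=\{25\},\quad Z_6=\{36\}.
$$
\textit{Run Algorithm 1 from the literal $p=z_{24,4}$, which offers the pair $24$ to agent $4$. A chain of rejections removes $14$, $25$, $36$, $34$ and $15$, and then agent $1$ offers $12$ to agent $2$. Agent $2$ now rejects $24$, so $\neg p\in X_p$. Hence $\psi$ forces $p$ to be false, and no stable matching contains $24$.}

\section{The spread of the costs}\label{sec:spread}

In this section there are no penalties, that is, $d=0$. As in the egalitarian problem, the cost of a contract $e=uv$ is given as a sum $c(e)=c_u(e)+c_v(e)$ of nonnegative shares. We write $c_v(S)=\sum_{e\in S}c_v(e)$.

\begin{definition}\label{def:spread}
The \textbf{spread} of the costs is the least $\rho\in[1,\infty]$ such that
$$
c_v\big(C_v(T)\big)\le\rho\cdot\frac{c_v(C_v(S))+c_v(C_v(U))}{2}
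$$
for every agent $v$ and all $S\subseteq T\subseteq U\subseteq E_v$ with $|C_v(S)|=|C_v(U)|$. The spread is $\infty$ when no finite number has this property.
\end{definition}

In a roommate market, the condition says that
\begin{equation}\label{eq:spread}
c_v(f)\le\rho\cdot\frac{c_v(e)+c_v(g)}{2}
\end{equation}
whenever $v$ weakly prefers $e$ to $f$ and $f$ to $g$. If $c_v$ is U-shaped along the list, then $c_v(f)\le\max\{c_v(e),c_v(g)\}$, and so $\rho\le2$.

\begin{remark}\label{rem:matroid}
Suppose that $v$ has a strict list and chooses greedily subject to a quota or, more generally, a matroid constraint. Let $S\subseteq T\subseteq U$ be as in Definition \ref{def:spread}. The three chosen sets have the same size, and their $i$-th best elements weakly improve from $S$ to $T$ to $U$ \citep{Gale68}. Summing over $i$ shows that (\ref{eq:spread}) is again sufficient.
\end{remark}

A consistent pair $(A,B)$ can be read as a lottery in which each agent chooses from $A$ or from $B$ with equal probability. Its expected cost is
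$$
\ell(A,B)=\frac12\sum_{v\in V}\Big[c_v\big(C_v(A_v)\big)+c_v\big(C_v(B_v)\big)\Big].
$$
For a stable system $Z$ we have $\ell(Z,Z)=\cost(\mu(Z))$. Therefore, the minimum of $\ell$ over the consistent pairs is a lower bound for $\OPT$. The next proposition says that this minimum can be computed, and that the two terms of the lottery can be taken to be ordered.

\begin{proposition}\label{prop:ordered}
A consistent pair that minimizes $\ell$ can be found in polynomial time. If $(A,B)$ is consistent, then $(A\cap B,A\cup B)$ is consistent and has the same value of $\ell$.
\end{proposition}
\begin{proof}
The proof is in Appendix \ref{app:A}.
\end{proof}

\subsection{Rounding procedure}

Once the two terms are ordered, we take any stable system and push it into the interval between them.

\begin{center}
\begin{tabular}{l l}
\hline\hline
\multicolumn{2}{l}{\textbf{Algorithm 2:}}\vspace*{6pt}\\
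\textbf{Step 1} & Compute $\psi$ by Algorithm 1.\\
& \texttt{IF} $\psi$ is unsatisfiable, \texttt{THEN} report that no stable matching exists.\\
& \texttt{ELSE} let $Z$ be any stable system.\\
\textbf{Step 2} & Find a consistent pair $(A,B)$ with $A\subseteq B$ that minimizes $\ell$.\\
\textbf{Step 3} & Set $M:=A\cup(Z\cap B)$ and return $\mu(M)$.\medskip\\
\hline\hline
\end{tabular}
\end{center}

\begin{proposition}\label{prop:round}
The set $M$ is a stable system. If the spread $\rho$ is finite, then $\cost(\mu(M))\le\rho\cdot\OPT$.
\end{proposition}
\begin{proof}
The proof is in Appendix \ref{app:A}.
\end{proof}

The algorithm does not need to know $\rho$. By Remark \ref{rem:matroid}, it is a $2$-approximation for egalitarian and U-shaped costs under quotas or matroid constraints.

\medskip
\noindent\textbf{Example 1 (Continued)} \textit{Let $c_3(36)=4$, $c_3(34)=2$ and $c_3(35)=1$, and let all other shares be zero. The spread is $\frac85$. The minimum of $\ell$ is $\frac32$, and it is attained at the pair $(A,B)$ in Table 1. With the system $Z$ given above, Step 3 produces the last row. The output is $\nu_1$, whose cost is $2\le\frac85\cdot\frac32$.}

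\begin{center}
\begin{tabular}{c|cccccc}
 & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\\hline
$A$ & $16$ & $24$ & $35$ & $34,14$ & $15,25$ & $26,36$\\
$B$ & $15,12,16$ & $26,12,24$ & $34,35$ & $24,34,14$ & $35,15,25$ & $16,26,36$\\
$M$ & $15,12,16$ & $26,24$ & $34,35$ & $34,14$ & $15,25$ & $26,36$
\end{tabular}

\medskip
Table 1
\end{center}

\section{Main result}\label{sec:main}

The lower bounds come from joining small markets that have three states.

\begin{definition}
A \textbf{switch} is a roommate market with exactly three perfect stable matchings $\sigma_0,\sigma_1,\sigma_2$, called its \textbf{states}. For $s\in\{0,2\}$, an \textbf{$\boldsymbol{s}$-port} is an agent who gets her last choice in $\sigma_s$ and a better partner in each of the other two states.
\end{definition}

We use two families of switches, both with a parameter $r$. A switch of \textbf{type I} has agents $a$, $b$ and $x_j,y_j,x'_j,y'_j$ for $j=1,\ldots,r$. With the conventions $x_0=x'_0=a$ and $y_{r+1}=y'_{r+1}=b$, the lists are
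$$
\begin{array}{lll}
a:\ y_1,\,b,\,y'_1\qquad & x_j:\ y_{j+1},\,y_j\qquad & x'_j:\ y'_j,\,y'_{j+1}\\
b:\ x'_r,\,a,\,x_r & y_j:\ x_j,\,x_{j-1} & y'_j:\ x'_{j-1},\,x'_j.
\end{array}
$$
A switch of \textbf{type II} has agents $x_i,y_i$, with indices modulo $r\ge3$, and lists
$$
x_i:\ y_i,\,y_{i+1},\,y_{i+2}\qquad\qquad y_i:\ x_{i-2},\,x_{i-1},\,x_i.
$$
Lemma \ref{lem:switches} in Appendix \ref{app:B} checks that these are switches with at least $r$ ports of each kind. In type I, agent $a$ gets her first, second and third choice in states $0$, $1$ and $2$.

Let $N$ be a finite set. A \textbf{conflict} is a pair $\{(i,s),(j,s')\}$ with distinct $i,j\in N$ and $s,s'\in\{0,2\}$. A map $t:N\to\{0,1,2\}$ \textit{avoids} the conflict unless $t(i)=s$ and $t(j)=s'$. Given a set of conflicts, its \textbf{conflict market} has one switch for each $i\in N$, all of the same type and with the same sufficiently large $r$. For each conflict $\{(i,s),(j,s')\}$, we join an $s$-port of switch $i$ to an $s'$-port of switch $j$ by a new pair, called a \textit{link}. Each port is used at most once, and it ranks its link immediately above its last choice.

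\begin{proposition}\label{prop:conflict}
The stable matchings of a conflict market are exactly the matchings that put each switch $i$ in state $t(i)$, for a map $t$ that avoids all the conflicts. Lists have length at most three for type I and at most four for type II.
\end{proposition}
\begin{proof}
The proof is in Appendix \ref{app:B}.
\end{proof}

The middle state avoids every conflict. When it is the expensive state, paying for it amounts to deleting a constraint. This leads to the main result.

\begin{theorem}\label{thm:equiv}
The minimum-cost stable matching problem and Min 2CNF Deletion have the same approximability, in the following sense.
\begin{enumerate}[(i)]
\item Let $\alpha$ be nondecreasing and computable in polynomial time. An $\alpha(n)$-approximation for Min 2CNF Deletion with $n$ variables yields an $\alpha(2k)$-approximation for every market and all nonnegative costs and penalties.
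\item An instance of Min 2CNF Deletion with $m$ clauses can be turned, in polynomial time, into a roommate market with lists of length at most three, $d=0$ and $k\le2m$. The two instances have the same optimal value, and each stable matching yields an assignment of no greater cost. Unit weights give costs in $\{0,1\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The proof is in Appendix \ref{app:B}.
\end{proof}

\begin{corollary}\label{cor:main}
\begin{enumerate}[(a)]
\item For every market and all nonnegative costs and penalties, there is a randomized $O(\sqrt{\log k})$-approximation.
\item In roommate markets with lists of length at most three, minimizing the number of forbidden pairs in a stable matching is NP-hard to approximate within any constant smaller than $8\sqrt5-15$. Under the UGC, it is NP-hard to approximate within any constant.
\item For integer costs and penalties, whether $\OPT\le K$ can be decided in time $2.3146^K$ times a polynomial.
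\end{enumerate}
\end{corollary}
\begin{proof}
The proof is in Appendix \ref{app:B}.
\end{proof}

When the spread is bounded, the best possible ratio can be named exactly.

\begin{theorem}\label{thm:threshold}
Let $\rho>1$ be rational. Algorithm 2 is a $\rho$-approximation for all markets whose costs have spread at most $\rho$. Under the UGC, every constant ratio smaller than $\rho$ is NP-hard to attain for such costs, even in roommate markets with lists of length at most three.
\end{theorem}
\begin{proof}
The proof is in Appendix \ref{app:B}.
\end{proof}

\noindent\textbf{Example 1 (Continued)} \textit{Add the pair $45$, and let agents $4$ and $5$ rank it immediately above their last choices. Now $\nu_0$ is blocked as well, and $\nu_1$ is the only stable matching. Let $34$ be the only forbidden pair, with $c_3(34)=1$. Then $\OPT=1$. However, $(\Phi(D),D)$ is consistent, and in it agent $3$ chooses $35$ from one term and $36$ from the other. So the minimum of $\ell$ is $0$. Here the spread is infinite, and the lower bound behind Algorithm 2 gives no information.}

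\subsection{Costs in a bounded range}

All stable matchings of a roommate market have the same number of pairs. Hence, if $d=0$ and every cost lies in $[1,\kappa]$, any stable matching costs at most $\kappa\cdot\OPT$. This guarantee ignores the costs altogether, and yet it cannot be improved.

\begin{corollary}\label{cor:range}
Let $\kappa>1$ be rational and assume the UGC. In roommate markets with lists of length at most four, $d=0$ and costs in $\{1,\kappa\}$, every constant ratio smaller than $\kappa$ is NP-hard to attain.
\end{corollary}
\begin{proof}
The proof is in Appendix \ref{app:B}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

We have located the minimum-cost stable roommate problem among the classical approximation problems. With costs aligned with preferences it behaves like vertex cover, and with arbitrary costs it is equivalent to Min 2CNF Deletion. In between, the spread is the exact threshold under the UGC. Allowing several partners and general choice functions does not make the problem harder, provided that substitutability and the law of aggregate demand hold.

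Two limits should be kept in mind. The hardness of ratios beyond $8\sqrt5-15$, and the optimality of $\rho$, are proved under the UGC. Also, we do not determine the exact order of growth of the best ratio for unrestricted costs. By Theorem \ref{thm:equiv}, that question is the same as the corresponding question for Min 2CNF Deletion, and progress on either one transfers to the other.

\begin{thebibliography}{99}\small

\bibitem[Agarwal et~al.(2005)]{ACMM05} Agarwal, A., M. Charikar, K. Makarychev and Y. Makarychev (2005). $O(\sqrt{\log n})$ approximation algorithms for Min UnCut, Min 2CNF Deletion, and directed cut problems. \textit{Proceedings of STOC}.

\bibitem[Alkan(2002)]{Alkan02} Alkan, A. (2002). A class of multipartner matching markets with a strong lattice structure. \textit{Economic Theory} 19.

\bibitem[Bansal and Khot(2009)]{BK09} Bansal, N. and S. Khot (2009). Optimal long code test with one free bit. \textit{Proceedings of FOCS}.

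\bibitem[Chleb\'ik and Chleb\'ikov\'a(2007)]{CC07} Chleb\'ik, M. and J. Chleb\'ikov\'a (2007). Minimum 2SAT-DELETION: inapproximability results and relations to Minimum Vertex Cover. \textit{Discrete Applied Mathematics} 155.

\bibitem[Cseh and Manlove(2016)]{CM16} Cseh, \'A. and D. F. Manlove (2016). Stable marriage and roommates problems with restricted edges: complexity and approximability. \textit{Discrete Optimization} 20.

\bibitem[Dean and Munshi(2010)]{DM10} Dean, B. C. and S. Munshi (2010). Faster algorithms for stable allocation problems. \textit{Algorithmica} 58.

\bibitem[Faenza and Zhang(2023)]{FZ23} Faenza, Y. and X. Zhang (2023). Affinely representable lattices, stable matchings, and choice functions. \textit{Mathematical Programming} 197.

\bibitem[Feder(1992)]{Feder92} Feder, T. (1992). A new fixed point approach for stable networks and stable marriages. \textit{Journal of Computer and System Sciences} 45.

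\bibitem[Feder(1994)]{Feder94} Feder, T. (1994). Network flow and 2-satisfiability. \textit{Algorithmica} 11.

\bibitem[Feder(1995)]{Feder95} Feder, T. (1995). \textit{Stable Networks and Product Graphs}. Memoirs of the American Mathematical Society 116.

\bibitem[Fleiner(2003)]{Fleiner03} Fleiner, T. (2003). A fixed-point approach to stable matchings and some applications. \textit{Mathematics of Operations Research} 28.

\bibitem[Fleiner(2010)]{Fleiner10} Fleiner, T. (2010). The stable roommates problem with choice functions. \textit{Algorithmica} 58.

\bibitem[Fleiner et~al.(2007)]{FIM07} Fleiner, T., R. W. Irving and D. F. Manlove (2007). Efficient algorithms for generalized stable marriage and roommates problems. \textit{Theoretical Computer Science} 381.

\bibitem[Gale(1968)]{Gale68} Gale, D. (1968). Optimal assignments in an ordered set: an application of matroid theory. \textit{Journal of Combinatorial Theory} 4.

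\bibitem[Gale and Shapley(1962)]{GS62} Gale, D. and L. S. Shapley (1962). College admissions and the stability of marriage. \textit{American Mathematical Monthly} 69.

\bibitem[Gusfield and Irving(1989)]{GI89} Gusfield, D. and R. W. Irving (1989). \textit{The Stable Marriage Problem: Structure and Algorithms}. MIT Press.

\bibitem[Gusfield and Pitt(1992)]{GP92} Gusfield, D. and L. Pitt (1992). A bounded approximation for the minimum cost 2-SAT problem. \textit{Algorithmica} 8.

\bibitem[Hochbaum et~al.(1993)]{HMNT93} Hochbaum, D. S., N. Megiddo, J. Naor and A. Tamir (1993). Tight bounds and 2-approximation algorithms for integer programs with two variables per inequality. \textit{Mathematical Programming} 62.

\bibitem[Irving(1985)]{Irving85} Irving, R. W. (1985). An efficient algorithm for the ``stable roommates'' problem. \textit{Journal of Algorithms} 6.

\bibitem[Irving et~al.(1987)]{ILG87} Irving, R. W., P. Leather and D. Gusfield (1987). An efficient algorithm for the ``optimal'' stable marriage. \textit{Journal of the ACM} 34.

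\bibitem[Karzanov(2024)]{Karzanov24} Karzanov, A. V. (2024). Stable matchings, choice functions, and linear orders. arXiv:2408.17067.

\bibitem[Karzanov(2026)]{Karzanov26} Karzanov, A. V. (2026). On a stable partnership problem with integer choice functions. arXiv:2603.24433.

\bibitem[Khot(2002)]{Khot02} Khot, S. (2002). On the power of unique 2-prover 1-round games. \textit{Proceedings of STOC}.

\bibitem[Khot and Regev(2008)]{KR08} Khot, S. and O. Regev (2008). Vertex cover might be hard to approximate to within $2-\varepsilon$. \textit{Journal of Computer and System Sciences} 74.

\bibitem[Lokshtanov et~al.(2014)]{LNRRS14} Lokshtanov, D., N. S. Narayanaswamy, V. Raman, M. S. Ramanujan and S. Saurabh (2014). Faster parameterized algorithms using linear programming. \textit{ACM Transactions on Algorithms} 11.

\bibitem[Picard(1976)]{Picard76} Picard, J.-C. (1976). Maximal closure of a graph and applications to combinatorial problems. \textit{Management Science} 22.

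\bibitem[Subramanian(1994)]{Subramanian94} Subramanian, A. (1994). A new approach to stable matching problems. \textit{SIAM Journal on Computing} 23.

\bibitem[Teo and Sethuraman(1998)]{TS98} Teo, C.-P. and J. Sethuraman (1998). The geometry of fractional stable matchings and its applications. \textit{Mathematics of Operations Research} 23.

\end{thebibliography}

\newpage
\section*{Appendix}
\appendix

\section{The description by clauses and the rounding procedure}\label{app:A}

We begin with three lemmas on choice functions and offers.

\begin{lemma}\label{lem:choice}
Let $S\subseteq T\subseteq E_v$.
\begin{enumerate}[(a)]
\item If $C_v(T)\subseteq S$, then $C_v(S)=C_v(T)$.
\item $|R_v(T)\setminus R_v(S)|\le|T\setminus S|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) No element of $C_v(T)$ lies in $R_v(S)$, because $R_v(S)\subseteq R_v(T)$. So $C_v(T)\subseteq C_v(S)$, and the law of aggregate demand gives equality.

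(b) Since $R_v(S)\subseteq R_v(T)$, the left side equals $|T|-|S|-(|C_v(T)|-|C_v(S)|)$, which is at most $|T|-|S|$.
\end{proof}

\begin{lemma}\label{lem:F}
If $X\subseteq X'\subseteq L$, then $F(X)\subseteq F(X')$ and $|F(X')\setminus F(X)|\le|X'\setminus X|$.
\end{lemma}
\begin{proof}
Let $A\subseteq A'\subseteq D$. Substitutability gives $\Phi(A')\subseteq\Phi(A)$. Summing Lemma \ref{lem:choice}(b) over the agents gives $|\Phi(A)\setminus\Phi(A')|\le|A'\setminus A|$. Now write $X=X(A,B)$ and $X'=X(A',B')$. The inclusion $X\subseteq X'$ means that $A\subseteq A'$ and $B'\subseteq B$, and $|X'\setminus X|=|A'\setminus A|+|B\setminus B'|$. Applying the two facts to $A\subseteq A'$ and to $B'\subseteq B$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $(A,B)$ be consistent and let $e=uv$. At least one of the statements $(e,v)\in A$ and $(e,u)\in B$ holds. Moreover,
$$
e\in C_v(A_v)\iff\big[(e,v)\in A\text{ and }(e,u)\in B\big]\iff e\in C_u(B_u).
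$$
\end{lemma}
\begin{proof}
Since $B=\Phi(A)$, we have $(e,u)\in B$ if and only if $e\notin R_v(A_v)$. If $(e,v)\notin A$, this condition holds. If $(e,v)\in A$, it holds exactly when $e\in C_v(A_v)$. This proves the first claim and the first equivalence. The second equivalence follows by exchanging $(A,v)$ with $(B,u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:systems}]
Let $Z$ be a stable system and $\mu=\mu(Z)$. By Lemma \ref{lem:linear} with $A=B=Z$, every contract has an offer in $Z$, and $C_v(Z_v)=\mu_v$ for every $v$. Lemma \ref{lem:choice}(a) gives $C_v(\mu_v)=\mu_v$. If $e\notin\mu$, choose a party $v$ with $(e,v)\in Z$. Then $\mu_v\subseteq\mu_v\cup\{e\}\subseteq Z_v$, so $C_v(\mu_v\cup\{e\})=\mu_v$ by the same lemma. Therefore, $\mu$ is stable.

Conversely, let $\mu$ be stable. Put in $Z$ both offers of each contract of $\mu$. For each $e\notin\mu$, put in $Z$ exactly one offer $(e,v)$, for a party $v$ with $e\in R_v(\mu_v\cup\{e\})$. By substitutability, $v$ rejects each element of $Z_v\setminus\mu_v$ from $Z_v$. Hence $C_v(Z_v)\subseteq\mu_v\subseteq Z_v$, and Lemma \ref{lem:choice}(a) gives $C_v(Z_v)=C_v(\mu_v)=\mu_v$. Thus, for $e=uv$, we have $(e,v)\in\Phi(Z)$ if and only if $e\in\mu$ or $(e,u)\notin Z$. By construction, this happens if and only if $(e,v)\in Z$. So $Z$ is a stable system with $\mu(Z)=\mu$.
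\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
Let $X$ and $Y$ be fixed points. By Lemma \ref{lem:F}, $F(X\cup Y)\supseteq X\cup Y$ and
$$
|F(X\cup Y)\setminus X|=|F(X\cup Y)\setminus F(X)|\le|(X\cup Y)\setminus X|.
$$
Hence $F(X\cup Y)=X\cup Y$. In the same way, $F(X\cap Y)\subseteq X\cap Y$ and $|X\setminus F(X\cap Y)|\le|X\setminus(X\cap Y)|$, so $F(X\cap Y)=X\cap Y$. Finally, the union of $X(A,B)$ and $X(A',B')$ is $X(A\cup A',B\cap B')$, and their intersection is $X(A\cap A',B\cup B')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
There are $4|E|+1$ seeds, and each loop makes at most $4|E|$ updates, so the running time is polynomial. Since $F$ is monotone, the loop started at $s$ ends at the smallest set $X$ with $s\subseteq X$ and $F(X)\subseteq X$.

First, $X_\emptyset$ is a fixed point. Indeed, $F(X_\emptyset)\subseteq X_\emptyset$ implies $F(F(X_\emptyset))\subseteq F(X_\emptyset)$, and then minimality gives $X_\emptyset\subseteq F(X_\emptyset)$.

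Let $X$ be a fixed point and $p\in X$. By minimality, $X_\emptyset\subseteq X$ and $X_p\subseteq X$. Thus $F(X_p)\subseteq X_p\subseteq X$, while Lemma \ref{lem:F} gives $|X\setminus F(X_p)|\le|X\setminus X_p|$. It follows that $F(X_p)=X_p$, that is, $p\in L^*$. So (\ref{eq:closed}) holds.

Conversely, if (\ref{eq:closed}) holds, then $X=X_\emptyset\cup\bigcup_{p\in X}X_p$ is a union of fixed points. By Proposition \ref{prop:lattice}, it is a fixed point.

For $X=X(Z,Z)$, condition (\ref{eq:closed}) says precisely that $Z$ satisfies the clauses of $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ordered}]
By Lemma \ref{lem:linear}, for a consistent pair and $e=uv$,
$$
\mathbf 1[e\in C_v(A_v)]=\mathbf 1[(e,v)\in A]+\mathbf 1[(e,u)\in B]-1,
$$
and the same identity holds with $A$ and $B$ exchanged. So, on consistent pairs, $\ell$ agrees with an explicit affine function of the incidence vector of $X(A,B)$. Minimizing such a function subject to (\ref{eq:closed}) is a minimum-weight closure problem, which reduces to a minimum cut \citep{Picard76}.

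If $(A,B)$ is consistent, so is $(B,A)$. By Proposition \ref{prop:lattice}, so are $(A\cap B,A\cup B)$ and $(A\cup B,A\cap B)$, which correspond to the intersection and the union of $X(A,B)$ and $X(B,A)$. Since $\ell$ is affine,
$$
\ell(A\cap B,A\cup B)+\ell(A\cup B,A\cap B)=\ell(A,B)+\ell(B,A).
$$
As $\ell$ is symmetric in its two arguments, $\ell(A\cap B,A\cup B)=\ell(A,B)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:round}]
Apply Proposition \ref{prop:lattice} to $(Z,Z)$ and $(B,A)$. It shows that $(Z\cap B,Z\cup A)$ is consistent. Apply it again to this pair and $(A,B)$. It shows that
$$
\big(A\cup(Z\cap B),\ (Z\cup A)\cap B\big)
$$
is consistent. Since $A\subseteq B$, both components equal $M$. Thus $M$ is a stable system, and $A\subseteq M\subseteq B$.

By Lemma \ref{lem:linear}, both $\sum_v|C_v(A_v)|$ and $\sum_v|C_v(B_v)|$ count the offers $(e,v)\in A$ such that $(e,u)\in B$, where $e=uv$. The law of aggregate demand gives $|C_v(A_v)|\le|C_v(B_v)|$ for each $v$, so equality holds for each $v$. We may therefore apply Definition \ref{def:spread} to $A_v\subseteq M_v\subseteq B_v$, and we obtain
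$$
\cost(\mu(M))=\sum_{v\in V}c_v\big(C_v(M_v)\big)\le\rho\cdot\ell(A,B).
$$
If $Z^*$ is a stable system of a cheapest stable matching, then $\ell(A,B)\le\ell(Z^*,Z^*)=\OPT$.
\end{proof}

\section{Conflict markets and the main result}\label{app:B}

\subsection*{Conflict markets}

The first lemma is classical \citep{GI89}, and we include its proof for convenience.

\begin{lemma}\label{lem:opposition}
Let $\mu$ and $\mu^*$ be stable matchings of a roommate market. They match the same agents, and $\mu$ contains no pair whose two members both strictly prefer $\mu^*$.
\end{lemma}
\begin{proof}
Let $P$ be the set of agents who strictly prefer $\mu$, and $Q$ the set of those who strictly prefer $\mu^*$. An agent of $P$ is matched in $\mu$, and her partner in $\mu$ belongs to $Q$, since otherwise the two would block $\mu^*$. Symmetrically, an agent of $Q$ is matched in $\mu^*$ to an agent of $P$. Both maps are injective, so both are bijections. Hence all agents of $P\cup Q$ are matched in both matchings, and the partner in $\mu$ of an agent of $Q$ lies in $P$. The remaining agents have the same outcome in both matchings.
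\end{proof}

\begin{lemma}\label{lem:switches}
The markets of types I and II are switches. In type I, each $y_j$ is a $0$-port and each $x'_j$ is a $2$-port, for $j=1,\ldots,r$. In type II, each $y_i$ is a $0$-port and each $x_i$ is a $2$-port.
\end{lemma}
\begin{proof}
\textbf{Type I.} The acceptable pairs form three internally disjoint paths of odd length from $a$ to $b$. The partner of $a$ determines a perfect matching, so there are exactly three:
\begin{align*}
\sigma_0&=\{x_jy_{j+1}:0\le j\le r\}\cup\{x'_jy'_j:1\le j\le r\},\\
\sigma_1&=\{ab\}\cup\{x_jy_j:1\le j\le r\}\cup\{x'_jy'_j:1\le j\le r\},\\
\sigma_2&=\{x_jy_j:1\le j\le r\}\cup\{x'_jy'_{j+1}:0\le j\le r\}.
\end{align*}
In $\sigma_0$, agent $a$ and all the agents $x_j,x'_j$ get their first choices, and every pair contains one of them. So $\sigma_0$ is stable. The same argument applies to $\sigma_2$, with $b$ and the agents $y_j,y'_j$. In $\sigma_1$, all the agents $y_j$ and $x'_j$ get their first choices. The only pairs outside $\sigma_1$ that contain none of them are $x_rb$ and $ay'_1$, and these are the last choices of $b$ and $a$. So $\sigma_1$ is stable. The ports can be read from the three matchings.

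\textbf{Type II.} Call $s\in\{0,1,2\}$ the \textit{shift} of the pair $x_iy_{i+s}$. The agents $x_i$ prefer smaller shifts, and the agents $y_i$ prefer larger ones. Hence each $\sigma_s=\{x_iy_{i+s}\}_i$ is stable, and the ports are as stated. Now consider any perfect stable matching, and let $s$ be the largest shift in it. If $s=0$, it is $\sigma_0$. Otherwise, suppose that it contains $x_iy_{i+s}$. Since $x_i$ prefers $y_{i+s-1}$, the pair of $y_{i+s-1}$ must have shift larger than $s-1$, and so it is $x_{i-1}y_{i-1+s}$. Repeating the argument around the cycle shows that the matching is $\sigma_s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conflict}]
Suppose that each switch $i$ is in state $t(i)$. No pair inside a switch blocks. A port prefers its link to its partner exactly when it has its last choice, which for an $s$-port means that its switch is in state $s$. So a link blocks if and only if $t$ fails to avoid the corresponding conflict. Therefore, the matching is stable if and only if $t$ avoids all the conflicts.

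In particular, the perfect matching $\mu^*$ that puts every switch in state $1$ is stable. Both ends of a link prefer their partners in $\mu^*$ to the link. By Lemma \ref{lem:opposition}, every stable matching is perfect and contains no link. Its restriction to each switch is then a perfect stable matching of that switch, that is, one of its three states.

Each port gains at most one entry. Ports have lists of length two in type I and three in type II, and no list in a switch is longer than three. This gives the bounds on the lengths.
\end{proof}

\subsection*{Proof of the equivalence}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
\textbf{(i)} Compute $\psi$ by Algorithm 1. If it is unsatisfiable, there is no stable matching, by Theorem \ref{thm:rep} and Proposition \ref{prop:systems}. Assume that it is satisfiable.

Call a variable $z_{e,v}$ \textit{relevant} if $c(e)+d(e)>0$. There are $2k$ relevant variables. Eliminate the other variables one at a time by resolution. A resolvent of two clauses with at most two literals has at most two literals, so there are never more than $O(|E|^2)$ distinct clauses. We obtain in polynomial time a 2CNF formula $\psi'$ on the relevant variables whose solutions are exactly the restrictions of the solutions of $\psi$.

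For each $e=uv$ with $c(e)+d(e)>0$, introduce three \textit{soft} clauses:
$$
\neg z_{e,u}\vee\neg z_{e,v}\ \text{ with weight }c(e),\qquad z_{e,u}\ \text{ and }\ z_{e,v},\ \text{ each with weight }d(e).
$$
Let $Z$ be a stable system. If $e\in\mu(Z)$, only the first of these clauses is violated. If $e\notin\mu(Z)$, then $Z$ contains exactly one offer of $e$ by Proposition \ref{prop:systems}, and so the only violated clause is one of the two unit clauses. Hence the violated soft clauses have total weight $\cost(\mu(Z))$.

Let $W$ be the total weight of the soft clauses, and give each clause of $\psi'$ the weight $\alpha(2k)W+1$. The resulting instance of Min 2CNF Deletion has optimal value at most $\OPT\le W$. The approximation algorithm returns an assignment of cost at most $\alpha(2k)\OPT\le\alpha(2k)W$, which must therefore satisfy $\psi'$. Extend it to a solution $Z$ of $\psi$ by solving a 2CNF formula. Then $\mu(Z)$ is stable and costs at most $\alpha(2k)\OPT$.

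\textbf{(ii)} Write each unit clause with its literal repeated, and let $N$ be the set of the $2m$ occurrences of literals. For an occurrence $i$, state $0$ will mean that its variable is false, and state $2$ that it is true. Let $f(i)\in\{0,2\}$ be the state that makes the literal of $i$ false. The conflicts are
\begin{enumerate}[1.]
\item $\{(i,0),(j,2)\}$, for each ordered pair of distinct occurrences $i,j$ of the same variable;
\item $\{(i,f(i)),(j,f(j))\}$, for the two occurrences $i,j$ of each clause.
\end{enumerate}
Build the conflict market with switches of type I. In switch $i$, the cost of the pair $ab$ is the weight of the clause that contains $i$. All other costs are zero. By Proposition \ref{prop:conflict}, the stable matchings correspond to the maps $t$ that avoid the conflicts, and the cost of $t$ is the total weight of the occurrences in state $1$.

Given a truth assignment, put each occurrence in the state that corresponds to the value of its variable. Then, in each violated clause, move one occurrence to state $1$. The resulting map avoids all the conflicts, and its cost is the weight of the violated clauses.

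Conversely, let $t$ avoid all the conflicts. By the conflicts of the first kind, the occurrences of a variable that are not in state $1$ all agree. Give the variable their common value, or any value if there is no such occurrence. By the conflicts of the second kind, every violated clause has an occurrence in state $1$. So the weight of the violated clauses is at most the cost of $t$.
\end{proof}

\subsection*{Proofs of the thresholds}

Given a graph $G$ on $n$ vertices, let $N$ be its vertex set. For each edge $ij$, take the conflicts $\{(i,0),(j,0)\}$ and $\{(i,2),(j,2)\}$. We call the resulting conflict market a \textit{market of $G$}.

\begin{lemma}\label{lem:gap}
Let $0\le\beta\le\gamma$. Suppose that, in a market of $G$, each switch costs $\gamma$ in state $1$ and $\beta$ in states $0$ and $2$. In the first case of Proposition (BK), $\OPT\le(\beta+2\varepsilon\gamma)n$. In the second case, $\OPT\ge(1-2\varepsilon)\gamma n$.
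\end{lemma}
\begin{proof}
A map $t$ avoids the conflicts if and only if $t^{-1}(0)$ and $t^{-1}(2)$ are independent sets of $G$. In the first case, there is such a map with at most $2\varepsilon n$ switches in state $1$. In the second case, every such map has at least $(1-2\varepsilon)n$ switches in state $1$. The bounds follow from Proposition \ref{prop:conflict}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (a) follows from Theorem \ref{thm:equiv}(i) and Proposition (2CNF)(a). The first claim of part (b) follows from Theorem \ref{thm:equiv}(ii) and Proposition (2CNF)(b). For the second claim, take the market of $G$ with switches of type I and forbid the pair $ab$ in each switch. Lemma \ref{lem:gap} applies with $\beta=0$ and $\gamma=1$. An approximation with ratio smaller than $(1-2\varepsilon)/(2\varepsilon)$ would distinguish the two cases of Proposition (BK), and $\varepsilon$ is arbitrary.

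For part (c), use the clauses in the proof of Theorem \ref{thm:equiv}(i). Replace a soft clause of weight $w$ by $\min\{w,K+1\}$ copies, and each clause of $\psi'$ by $K+1$ copies. Some assignment violates at most $K$ of these clauses if and only if $\OPT\le K$. Now apply Proposition (2CNF)(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
The upper bound is Proposition \ref{prop:round}. For the lower bound, take the market of $G$ with switches of type I. In each switch, give agent $a$ the shares $1,\rho,1$ for her three pairs, in the order of her list. All other shares are zero. Agent $a$ has no link. For her, the possible ratios between $c_a(f)$ and $(c_a(e)+c_a(g))/2$ in (\ref{eq:spread}) are $1$, $2/(1+\rho)$, $2\rho/(1+\rho)$ and $\rho$. Hence the spread is $\rho$.

Lemma \ref{lem:gap} applies with $\beta=1$ and $\gamma=\rho$. An approximation with ratio smaller than
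$$
\frac{(1-2\varepsilon)\rho}{1+2\varepsilon\rho}
$$
would distinguish the two cases of Proposition (BK). This quantity tends to $\rho$ as $\varepsilon$ tends to $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
Take the market of $G$ with switches of type II. Give cost $\kappa$ to the pairs of shift $1$, and cost $1$ to all other pairs, including the links. Each switch costs $\kappa r$ in state $1$ and $r$ in the other two states. By Lemma \ref{lem:gap} and Proposition (BK), every ratio smaller than $(1-2\varepsilon)\kappa/(1+2\varepsilon\kappa)$ is NP-hard to attain, and this quantity tends to $\kappa$ as $\varepsilon$ tends to $0$.
\end{proof}

\end{document}
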